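# The quantum stochastic Lie–Trotter formula without stochastic calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindsay proved that the Trotter products of two quasicontractive elementary quantum stochastic cocycles, driven by the same noise, converge to the cocycle generated by the series product of their generators. We give a short proof of the full theorem from Dyson's expansion for linear ordinary differential equations and one inner product in Fock space. The proof uses no stochastic integrals, and it constructs the limit cocycle. A separate final section treats any number of factors and proves strong convergence without an isometry assumption.

## 1. Introduction

**Previous results.** Lindsay and Sinha [LS] proved a Lie–Trotter formula for quantum stochastic cocycles driven by independent noises. In that case the problem reduces to Lie's formula for bounded operators. When the noise is shared, the limit is governed by the series product of Gough and James [GJ]. Evans, Gough and James [EGJ, §3.2] formulated this product formula, arguing from infinitesimal Itô increments.

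The general convergence theorem, Theorem 1 below, is due to Lindsay [L2, Theorem 3.5]. His is the only proof in this generality that I know of. The related results of [BGL] and [Bou] obtain the series product from different limits, namely products of quantum random walks and cascades with vanishing delay.

Lindsay's proof has five steps.

1. Quantum Itô algebra and the existence theorem for quantum stochastic differential equations show that the series product generates a quasicontractive cocycle (Proposition 1.1 and Theorem 2.1 of [L2]).
2. Two successive rounds of the quantum Itô formula bound the one-step error in the vacuum state (Proposition 3.1).
3. A multiplication theorem for Weyl cocycles, proved by the Itô formula and duality, extends the bound to constant test functions (Proposition 2.3 and Lemma 3.2).
4. The bound is extended to step functions (Lemma 3.3).
5. Telescoping and density finish the proof (Lemma 3.4 and Theorem 3.5).

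**What is new.** We keep step 5, which is the classical argument for Lie's formula. Step 1 becomes a by-product, and steps 2–4 are replaced by one elementary lemma.

The idea is to read a matrix element of $V^1V^2$ as the inner product of $(V^1)^*\xi$ with $V^2\eta$. For exponential vectors $\xi,\eta$, Dyson's expansion gives both vectors explicitly. On an interval of length $h$, their $n$-particle components contribute $O(h^n)$ to the inner product. So only $n=0$ and $n=1$ matter, and these two terms add up to the series product.

Explicit particle expansions of this kind are well known, from the kernel calculus of Maassen [Maa] and Belavkin [Bel] and as continuous matrix product states [VC]. We derive the one we need. The contribution here is its use to prove the product formula.

Section 2 contains the definitions, and **Section 3 is the whole proof**. Section 4 is an extension and is not needed for Theorem 1.

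## 2. Setting and statement

Let $\mathfrak h$ and $\mathsf k$ be arbitrary complex Hilbert spaces. Inner products are linear in the second variable. For a vector $x$, let $E_x$ be the map $u\mapsto u\otimes x$, and put $E^x=E_x^*$. Operators are extended by the identity to tensor factors on which they do not act. A *step function* is a compactly supported step function $\mathbb R_+\to\mathsf k$.

### Fock space

For an interval $J\subset\mathbb R_+$, let $J^{(n)}=\{s\in J^n:s_1<\dots<s_n\}$. This simplex has volume $|J|^n/n!$. The symmetric Fock space over $L^2(J;\mathsf k)$ and its exponential vectors are
$$
\mathcal F_J=\bigoplus_{n\ge0}L^2(J^{(n)};\mathsf k^{\otimes n}),\qquad
e_J(g)_n(s)=g(s_1)\otimes\dots\otimes g(s_n).
$$
We drop the subscript when $J=\mathbb R_+$. The exponential vectors of step functions are total, and $\langle e_J(f),e_J(g)\rangle=\exp\int_J\langle f,g\rangle$. For adjacent intervals, $\mathcal F_{J\cup J'}=\mathcal F_J\otimes\mathcal F_{J'}$ and $e_{J\cup J'}(g)=e_J(g)\otimes e_{J'}(g)$. See [L1] for these standard facts.

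Given step functions $f,g$ and an operator $Z\in B(\mathfrak h\otimes\mathcal F_J)$, write
$$
[Z]_J=E^{e_J(f)}\,Z\,E_{e_J(g)}\in B(\mathfrak h).
$$
As $f$ and $g$ vary, these operators determine $Z$. If $Z'\in B(\mathfrak h\otimes\mathcal F_{J'})$ with $J'$ adjacent to $J$, the tensor factorisation gives
$$
[ZZ']_{J\cup J'}=[Z]_J\,[Z']_{J'}. \tag{1}
$$

### Ordinary propagators

Let $A:\mathbb R_+\to B(\mathfrak h)$ be bounded and piecewise constant. For $J=[r,t)$, let $U^A_J=U^A_{r,t}$ be the solution of
$$
\partial_tU^A_{r,t}=U^A_{r,t}A(t),\qquad U^A_{r,r}=I.
$$
If $G$ is another such function, iterating the variation of constants formula gives Dyson's expansion
$$
U^{A+G}_{J}=\sum_{n\ge0}\int_{J^{(n)}}U^A_{r,s_1}G(s_1)U^A_{s_1,s_2}\cdots G(s_n)U^A_{s_n,t}\,ds. \tag{2}
$$
The term $n=0$ is $U^A_J$. Expanding about the zero function shows that, for $h=|J|$ in a bounded range,
$$
\|U^A_J\|\le e^{h\|A\|_\infty},\qquad U^A_J=I+\int_JA+O(h^2). \tag{3}
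$$

### Cocycles and generators

A *cocycle* is a family of operators $V_{r,t}=V_J\in B(\mathfrak h\otimes\mathcal F_J)$, for $J=[r,t)$, such that $V_{r,r}=I$, $V_{r,t}=V_{r,s}V_{s,t}$ for $r\le s\le t$, and $V_{r,t}$ is the time translate of $V_{t-r}:=V_{0,t-r}$. It is *quasicontractive* if $\|V_t\|\le e^{\beta t}$ for some real $\beta$. It is *elementary* if $t\mapsto E^{e(0)}V_tE_{e(0)}$ is norm continuous.

For a bounded operator
$$
F=\begin{bmatrix}K&M\\ L&C-I\end{bmatrix}\quad\text{on }\ \mathfrak h\oplus(\mathfrak h\otimes\mathsf k)
$$
and step functions $f,g$, put
$$
\Phi_F(s)=K+E^{f(s)}L+ME_{g(s)}+E^{f(s)}CE_{g(s)}.
$$
A quasicontractive cocycle $V$ has *stochastic generator* $F$ if it solves $dV_t=V_t\,F\,d\Lambda_t$ weakly. By definition, this means that for all step functions $f,g$ the operators $Q_t=E^{e(f)}V_tE_{e(g)}$ satisfy
$$
Q_t=Q_0+\int_0^tQ_s\big(\Phi_F(s)-\langle f(s),g(s)\rangle I\big)\,ds.
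$$
Now $Q_t=[V_t]_{[0,t)}\exp\int_t^\infty\langle f,g\rangle$. Removing this scalar factor and translating in time, the definition becomes
$$
[V_J]_J=U_J^{\Phi_F}\quad\text{for all step functions }f,g\text{ and all }J=[r,t). \tag{4}
$$
In particular $F$ determines $V$, which is denoted $X^F$. Every quasicontractive elementary cocycle has a unique stochastic generator [Fag, LW]. We need this fact only to give meaning to the statement of the theorem.

The *series product* of $F_1$ and $F_2$ is
$$
F_1\lhd F_2=F_1+F_2+F_1\begin{bmatrix}0&0\\0&I\end{bmatrix}F_2
=\begin{bmatrix}K_1+K_2+M_1L_2&M_2+M_1C_2\\ L_1+C_1L_2&C_1C_2-I\end{bmatrix}.
$$

### The theorem

Fix $T>0$. For a partition $\mathcal P$ of $\mathbb R_+$, let $|\mathcal P|$ be the length of the longest piece into which it cuts $[0,T]$. If $\mathcal P$ cuts $J=[r,t)\subset[0,T]$ into consecutive intervals $J_1,\dots,J_N$, the Trotter product of two cocycles $V^1,V^2$ is
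$$
V^{\mathcal P}_{r,t}=V^{\mathcal P}_J=(V^1_{J_1}V^2_{J_1})\cdots(V^1_{J_N}V^2_{J_N}).
$$

**Theorem 1** (Lindsay). *Let $V^1,V^2$ be quasicontractive elementary cocycles with stochastic generators $F_1,F_2$. Then $F=F_1\lhd F_2$ generates a quasicontractive elementary cocycle $X^F$, and for every $T>0$ and every $\varphi\in B(\mathcal F)_*$,*
$$
\sup_{0\le r\le t\le T}\big\|(\mathrm{id}_{B(\mathfrak h)}\,\overline\otimes\,\varphi)\big(V^{\mathcal P}_{r,t}-X^F_{r,t}\big)\big\|\longrightarrow0\qquad\text{as }|\mathcal P|\to0.
$$
*If $\varphi=\langle e(f),\,\cdot\;e(g)\rangle$ for step functions $f,g$, the supremum is $O(|\mathcal P|)$.*

## 3. The proof

Fix step functions $f,g$. All $O$-estimates are in operator norm. Their constants depend only on $T$, $f$, $g$ and the given cocycles.

**Lemma 2.** *For $J=[r,t)\subset[0,T]$ of length $h$,*
$$
[V^1_JV^2_J]_J=I+\int_J\Phi_{F_1\lhd F_2}+O(h^2).
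$$

*Proof.* Define piecewise constant functions of time by
$$
\begin{aligned}
A_1&=K_1+E^fL_1,&\qquad B_1&=M_1+E^fC_1,\\
A_2&=K_2+M_2E_g,&\qquad B_2&=L_2+C_2E_g,
\end{aligned}
$$
and let $\kappa$ bound their norms. Multiplying out gives
$$
\Phi_{F_1}=A_1+B_1E_g,\qquad \Phi_{F_2}=A_2+E^fB_2,\qquad \Phi_{F_1\lhd F_2}=A_1+A_2+B_1B_2. \tag{5}
$$

For $i=1,2$ and $s\in J^{(n)}$, put
$$
w^i_n(s)=U^{A_i}_{r,s_1}B_i(s_1)U^{A_i}_{s_1,s_2}\cdots B_i(s_n)U^{A_i}_{s_n,t}.
$$
Here $B_2(s_j):\mathfrak h\to\mathfrak h\otimes\mathsf k$ creates the $j$th factor of $\mathsf k^{\otimes n}$, and $B_1(s_j):\mathfrak h\otimes\mathsf k\to\mathfrak h$ removes it. Both leave the other copies of $\mathsf k$ alone. Thus $w^2_n(s)$ and $w^1_n(s)^*$ map $\mathfrak h$ to $\mathfrak h\otimes\mathsf k^{\otimes n}$, with norm at most $e^{\kappa h}\kappa^n$.

We claim that, for $u,v\in\mathfrak h$,
$$
V^2_J\big(v\otimes e_J(g)\big)=\big(w^2_n(\cdot)\,v\big)_{n\ge0},\qquad
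(V^1_J)^*\big(u\otimes e_J(f)\big)=\big(w^1_n(\cdot)^*u\big)_{n\ge0}. \tag{6}
$$
The right-hand sides lie in $\mathfrak h\otimes\mathcal F_J$, because $J^{(n)}$ has volume $h^n/n!$. For any step function $p$, Dyson's expansion (2), followed by (4) and (5), gives
$$
\begin{aligned}
\big\langle u\otimes e_J(p),\,(w^2_nv)_n\big\rangle&=\big\langle u,\,U_J^{A_2+E^pB_2}v\big\rangle=\big\langle u\otimes e_J(p),\,V^2_J(v\otimes e_J(g))\big\rangle,\\
\big\langle (w^{1*}_nu)_n,\,v\otimes e_J(p)\big\rangle&=\big\langle u,\,U_J^{A_1+B_1E_p}v\big\rangle=\big\langle u\otimes e_J(f),\,V^1_J(v\otimes e_J(p))\big\rangle.
\end{aligned}
$$
The vectors $e_J(p)$ are total, so (6) follows.

Taking the inner product of the two vectors in (6), we obtain
$$
[V^1_JV^2_J]_J=\sum_{n\ge0}\int_{J^{(n)}}w^1_n(s)\,w^2_n(s)\,ds.
$$
By (3), the terms are as follows.

- The term $n=0$ is $U^{A_1}_JU^{A_2}_J=I+\int_J(A_1+A_2)+O(h^2)$.
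- The term $n=1$ is $\int_JB_1B_2+O(h^2)$, since each propagator in it is $I+O(h)$.
- The remaining terms have total norm at most $e^{2\kappa h}\sum_{n\ge2}(\kappa^2h)^n/n!=O(h^2)$.

The last identity in (5) completes the proof. ∎

*Proof of Theorem 1.* Let $\mathcal P$ cut $J\subset[0,T]$ into $J_1,\dots,J_N$, of lengths $h_1,\dots,h_N$. Put $Y_j=[V^1_{J_j}V^2_{J_j}]_{J_j}$ and $U_j=U^{\Phi_F}_{J_j}$. By Lemma 2 and (3), there is a constant $c$ such that
$$
\|Y_j-U_j\|\le ch_j^2,\qquad \|Y_j\|,\ \|U_j\|\le e^{ch_j}.
$$
By (1), $[V^{\mathcal P}_J]_J=Y_1\cdots Y_N$. Also $U^{\Phi_F}_J=U_1\cdots U_N$. Hence
$$
\big\|[V^{\mathcal P}_J]_J-U^{\Phi_F}_J\big\|
=\Big\|\sum_{j=1}^N U_1\cdots U_{j-1}(Y_j-U_j)Y_{j+1}\cdots Y_N\Big\|
\le cTe^{cT}|\mathcal P|. \tag{7}
$$

Suppose $\|V^i_t\|\le e^{\beta_it}$ and put $\beta=\beta_1+\beta_2$, so that $\|V^{\mathcal P}_J\|\le e^{\beta|J|}$. Since (7) holds for every pair $f,g$, the operators $V^{\mathcal P}_J$ converge weakly to an operator $X_J$ on $\mathfrak h\otimes\mathcal F_J$ with
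$$
\|X_J\|\le e^{\beta|J|},\qquad [X_J]_J=U^{\Phi_F}_J\quad\text{for all }f,g.
$$
These matrix elements determine $X_J$. They are multiplicative in $J$ and covariant under time translation, so $X$ is a cocycle by (1). Taking $f=g=0$ shows that it is elementary, and by (4) its generator is $F$. Thus $X=X^F$.

For $\varphi=\langle e(f),\,\cdot\;e(g)\rangle$ we have
$$
(\mathrm{id}\,\overline\otimes\,\varphi)(V^{\mathcal P}_J-X_J)
=\exp\Big(\int_{\mathbb R_+\setminus J}\langle f,g\rangle\Big)\big([V^{\mathcal P}_J]_J-U^{\Phi_F}_J\big).
$$
By (7) this is $O(|\mathcal P|)$, uniformly in $J\subset[0,T]$. Such functionals span a norm-dense subspace of $B(\mathcal F)_*$. For every $\varphi\in B(\mathcal F)_*$, the left-hand side has norm at most $2e^{|\beta|T}\|\varphi\|$. The uniform convergence therefore extends to all $\varphi$. ∎

*Remark.* The arXiv version of [L2, Lemma 3.3] factorises $[V^1_JV^2_J]_J$ at the jumps of $f$ and $g$. That step needs repair, because $J\mapsto V^1_JV^2_J$ is not multiplicative: take $V^i_t=e^{tK_i}\otimes I$ with noncommuting $K_1,K_2$. Lemma 2 allows jumps inside $J$, so the issue does not arise here.

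## 4. Several factors and strong convergence

After his theorem, Lindsay outlines an extension to several factors. He also notes that convergence is strong when the factors are contractive and the limit is isometric. Formula (6) gives both statements, and shows that these extra hypotheses are unnecessary.

Let $V^1,\dots,V^m$ be quasicontractive elementary cocycles with generators $F_1,\dots,F_m$. By Theorem 1 and induction, $F_1\lhd\dots\lhd F_m$ generates a quasicontractive elementary cocycle $X$. Put
$$
W_J=V^1_J\cdots V^m_J,\qquad W^{\mathcal P}_J=W_{J_1}\cdots W_{J_N}.
$$

**Theorem 3.** *For every $\xi\in\mathcal F$,*
$$
\sup_{J\subset[0,T]}\big\|(W^{\mathcal P}_J-X_J)E_\xi\big\|\longrightarrow0\qquad\text{as }|\mathcal P|\to0.
$$
*If $\xi=e(g)$ for a step function $g$, the supremum is $O(|\mathcal P|^{1/2})$.*

By uniform boundedness and density, this implies strong operator convergence, uniformly in $J$. It also implies the convergence in Theorem 1 for $m$ factors and every $\varphi\in B(\mathcal F)_*$.

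The block scaling in the proof is that of quantum random walks (see [BGL]). The last step follows the usual mean-square convergence argument for numerical schemes [Mil].

*Proof.* Let $J=[r,t)\subset[0,T]$ have length $h>0$. Let $\Pi_0,\Pi_1,\Pi_2$ be the projections of $\mathfrak h\otimes\mathcal F_J$ onto the parts with $n=0$, $n=1$ and $n\ge2$. Let $\iota:\mathfrak h\otimes\mathsf k\to L^2(J;\mathfrak h\otimes\mathsf k)$ be the inclusion as constant functions, so that $\iota^*\iota=hI$. Put
$$
D=h\Pi_0+h^{1/2}\Pi_1+\Pi_2,\qquad
S(F)=\begin{bmatrix}I+hK&M\iota^*&0\\ \iota L&C&0\\0&0&0\end{bmatrix}.
$$
Write $Z\approx Z'$ if $Z-Z'=DRD$ with $R=O(1)$. Equivalently,
$$
\Pi_a(Z-Z')\Pi_b=O(h^{2-(a+b)/2})\qquad(a,b=0,1,2).
$$

**Step 1. A quasicontractive cocycle $V$ with generator $F$ satisfies $V_J\approx S(F)$.**

The block $(2,2)$ is $O(1)$ by quasicontractivity. The first formula in (6), with $g=0$, says that $V_J\Pi_0$ has $n$-particle kernel
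$$
e^{(s_1-r)K}Le^{(s_2-s_1)K}\cdots Le^{(t-s_n)K}. \tag{8}
$$
This is $I+hK+O(h^2)$ for $n=0$, and $L+O(h)$ pointwise for $n=1$. The part with $n\ge2$ has norm $O(h)$. These are the required estimates in column $0$.

For column $1$, replace $g$ by $\lambda g$ in the same formula and differentiate at $\lambda=0$, using (2) for the propagators. For the one-particle vector $\zeta=v\otimes g$ this gives
$$
(V_J\zeta)_n(s)=\sum_{j=1}^nR_{n,j}(s)\,\zeta(s_j)+\int_JR_n(s,\tau)\,\zeta(\tau)\,d\tau. \tag{9}
$$
Here $R_{n,j}(s)$ is (8) with its $j$th $L$ replaced by $C$, and $R_n(s,\tau)$ is (8) with $M$ inserted at time $\tau$. In both cases the new factor acts on $\mathfrak h$ and the copy of $\mathsf k$ carried by $\zeta$.

These operators do not depend on $\zeta$. Their norms are at most $e^{\kappa h}\kappa^{n+1}$, where now $\kappa\ge1$ bounds the norms of $K,L,M,C$. For $n\ge1$,
$$
\int_{J^{(n)}}\sum_{j}\|\zeta(s_j)\|^2\,ds=\frac{h^{n-1}}{(n-1)!}\|\zeta\|^2 .
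$$
So by Cauchy–Schwarz, for any $\zeta\in L^2(J;\mathfrak h\otimes\mathsf k)$, the right side of (9) has $L^2$-norm at most
$$
e^{\kappa h}\kappa^{n+1}(n+h)\,\big(h^{n-1}/n!\big)^{1/2}\,\|\zeta\|.
$$
Hence (9) extends to all such $\zeta$ by linearity and continuity. Summing squares over $n\ge2$ gives $\Pi_2V_J\Pi_1=O(h^{1/2})$. Since $R_{1,1}=C+O(h)$ and $R_0=M+O(h)$, we also get
$$
\Pi_1V_J\Pi_1=C+O(h),\qquad \Pi_0V_J\Pi_1=M\iota^*+O(h^{3/2}).
$$

The blocks $(0,2)$ and $(1,2)$ follow by the same argument for $V_J^*$, using the second formula in (6). Its kernels have the same form, with $F^*$ in place of $F$ and the order of the factors reversed.

**Step 2. The one-step error.**

Block multiplication gives $S(F')S(F'')\approx S(F'\lhd F'')$. It also shows that $D$, $DS(F)D^{-1}$ and $D^{-1}S(F)D$ are $O(1)$. Consequently, $Z'\approx S(F')$ and $Z''\approx S(F'')$ imply $Z'Z''\approx S(F'\lhd F'')$. By Step 1,
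$$
W_J\approx X_J,\qquad DX_JD^{-1}=O(1).
$$
Fix a step function $g$ and write $E_J=E_{e_J(g)}$. The definition of $e_J(g)$ gives $DE_J=O(h)$, and hence $DX_JE_J=O(h)$. Therefore
$$
(W_J-X_J)E_J=O(h),\qquad (X_JE_J)^*(W_J-X_J)E_J=O(h^2). \tag{10}
$$

**Step 3. Summing the errors.**

Let $\mathcal P$ cut $J$ into $J_1,\dots,J_N$, of lengths $h_j$, and let $v\in\mathfrak h$ be a unit vector. Put $x_{N+1}=y_{N+1}=v$, and for $j=N,\dots,1$ define vectors in $\mathfrak h\otimes\mathcal F_{J_j\cup\dots\cup J_N}$ by
$$
x_j=X_{J_j}E_{J_j}x_{j+1},\qquad y_j=W_{J_j}E_{J_j}y_{j+1}.
$$
By quasicontractivity, $X_{J_j}E_{J_j}$ and $W_{J_j}E_{J_j}$ have norm at most $e^{O(h_j)}$, so all these vectors are uniformly bounded. We have
$$
y_j-x_j=X_{J_j}E_{J_j}(y_{j+1}-x_{j+1})+(W_{J_j}-X_{J_j})E_{J_j}\,y_{j+1}.
$$
Expanding the squared norm and applying (10) gives, for some constant $c$,
$$
\|y_j-x_j\|^2\le e^{ch_j}\|y_{j+1}-x_{j+1}\|^2+ch_j^2 .
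$$
Thus
$$
\|(W^{\mathcal P}_J-X_J)E_Jv\|^2=\|y_1-x_1\|^2\le cTe^{cT}|\mathcal P|,
$$
uniformly in $v$ and $J$. Replacing $e_J(g)$ by $e(g)$ multiplies the norm by at most $\|e(g)\|$. This proves the theorem for $\xi=e(g)$. The general case follows from totality and uniform boundedness. ∎

## References

[Bel] V. P. Belavkin, A quantum nonadapted Ito formula and stochastic analysis in Fock scale, *J. Funct. Anal.* 102 (1991), 414–447.

[BGL] A. C. R. Belton, M. Gnacik and J. M. Lindsay, Strong convergence of quantum random walks via semigroup decomposition, *Ann. Henri Poincaré* 19 (2018); arXiv:1712.02848.

[Bou] L. Bouten, Braid map definition of SLH-networks and the series product, arXiv:2609.13600 (2026).

[EGJ] D. G. Evans, J. E. Gough and M. R. James, Non-abelian Weyl commutation relations and the series product of quantum stochastic evolutions, *Phil. Trans. R. Soc. A* 370 (2012); arXiv:1309.0559.

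[Fag] F. Fagnola, Characterization of isometric and unitary weakly differentiable cocycles in Fock space, in *Quantum Probability and Related Topics VIII*, World Scientific, 1993, 143–164.

[GJ] J. Gough and M. R. James, The series product and its application to quantum feedforward and feedback networks, *IEEE Trans. Automat. Control* 54 (2009), 2530–2544.

[L1] J. M. Lindsay, Quantum stochastic analysis — an introduction, in *Quantum Independent Increment Processes I*, Lecture Notes in Math. 1865, Springer, 2005, 181–271.

[L2] J. M. Lindsay, Quantum stochastic Lie–Trotter product formula II, arXiv:1707.05669.

[LS] J. M. Lindsay and K. B. Sinha, A quantum stochastic Lie–Trotter product formula, *Indian J. Pure Appl. Math.* 41 (2010), 313–325.

[LW] J. M. Lindsay and S. J. Wills, Markovian cocycles on operator algebras, adapted to a Fock filtration, *J. Funct. Anal.* 178 (2000), 269–305.

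[Maa] H. Maassen, Quantum Markov processes on Fock space described by integral kernels, in *Quantum Probability and Applications II*, Lecture Notes in Math. 1136, Springer, 1985, 361–374.

[Mil] G. N. Milstein, *Numerical Integration of Stochastic Differential Equations*, Kluwer, 1995.

[VC] F. Verstraete and J. I. Cirac, Continuous matrix product states for quantum fields, *Phys. Rev. Lett.* 104 (2010), 190405.
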